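\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of the $K_t$-intersecting theorem for large $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Huang recently proved that for large $t$ and all $n\ge t$, a $K_t$-intersecting family of graphs on $[n]$ has at most $2^{\binom n2-\binom t2}$ members, with equality only for the family of all graphs containing a fixed $K_t$. We give a short proof of their theorem, including the case of equality. Instead of constructing weights for Hoffman's bound, we prove an inequality for functions that vanish on $K_t$-free graphs. On $t^{10}$ vertices it comes from one induction about avoiding cliques in a random graph, and Markov's inequality for polynomials carries it to every $n$.
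\end{abstract}

\section{Introduction}

How large can a family of subsets of a finite set be if any two members share at least $r$ elements? For $r=1$ one cannot do better than fixing an element. For $r\ge2$ and a large ground set, fixing $r$ elements is far from optimal, and the exact answer is due to Katona \cite{K64}.

The picture changes when the common elements must form a prescribed pattern. A family $\cG$ of graphs on $[n]$ is {\it $K_t$-intersecting} if $G_1\cap G_2$ contains a copy of $K_t$ for all $G_1,G_2\in\cG$, not necessarily distinct. Simonovits and S\'os conjectured that for $t=3$ it is best to fix a triangle. Chung, Graham, Frankl, and Shearer \cite{CGFS86} came within a factor of two of this. Ellis, Filmus, and Friedgut \cite{EFF12} proved it by Fourier analysis, and proposed the following generalization.

\begin{conjecture}\label{conj}
If $n\ge t\ge2$ and $\cG$ is a $K_t$-intersecting family of graphs on $[n]$, then $|\cG|\le 2^{\binom n2-\binom t2}$.
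\end{conjecture}

The case $t=4$ is due to Berger and Zhao \cite{BZ23}, and the case $t=5$ to Mani and Zhang (see \cite{FH26}). Recently Fang and Huang \cite{FH26} settled all sufficiently large $t$. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Fang and Huang]\label{thm_main}
There is a $t_0$ with the following property. If $n\ge t\ge t_0$ and $\cG$ is a $K_t$-intersecting family of graphs on $[n]$, then
$$|\cG|\le 2^{\binom n2-\binom t2}.$$
Equality holds exactly when $\cG$ is the family of all graphs on $[n]$ containing one fixed copy of $K_t$.
\end{theorem}

Fang and Huang construct a function that serves as the spectrum in a weighted Hoffman bound. For $n\le t^{16}$ they define it by a Neumann series. To prove convergence, they expand a projection into operators indexed by vertex sets, and bound three ranges of the expansion by separate arguments, aided by a weighted count of pairs of graphs. They then reach all $n$ through random quotients and an explicit Lagrange interpolation scheme.

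We work on the dual side, where no such function has to be constructed. The series, the operator expansion, the three estimates and the weighted count are replaced by one short induction (Lemma \ref{lem_avoid}) and an application of the binomial theorem. The interpolation scheme is replaced by the classical inequality of A.~A.~Markov, which is the only result we quote. It is applied as in the polynomial method; see, for example, Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTH}.

Several ideas are retained. The Fourier framework is that of \cite{EFF12}. From \cite{FH26} we take the special role of graphs with at most $t$ non-isolated vertices and the values attached to them, the weights $N^{t-|V|}$, the passage to polynomially many vertices by random quotients, and the argument for the case of equality. No statement of either paper is assumed.

In Section \ref{sec_reduction} we deduce Theorem \ref{thm_main} from an inequality, Theorem \ref{thm_key}. We prove this inequality for $n=t^{10}$ in Section \ref{sec_small}, and for all $n$ in Section \ref{sec_large}. The last section, which the proof does not use, contains a weaker bound valid for every $t$.

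\section{The Fourier reduction}\label{sec_reduction}

Write $m=\binom t2$. In Sections \ref{sec_reduction}--\ref{sec_large} we assume that $t$ exceeds a suitable absolute constant. We identify a graph $S$ with its edge set, write $V^+(S)$ for its set of non-isolated vertices, and put $v(S)=|V^+(S)|$. Every real function $\psi$ on the graphs on $[n]$ has a unique expansion
$$\psi=\sum_S\widehat\psi(S)\chi_S,\qquad\text{where}\quad \chi_S(H)=(-1)^{|S\cap H|}.$$
Call $\psi$ {\it admissible} if $\psi(H)=0$ for every $K_t$-free graph $H$. Define
$$\lambda(S)=2^m\,1_{\{S=\emptyset\}}-(-1)^{|S|}\,1_{\{v(S)\le t\}},$$
and
$$\Lambda(\psi)=\sum_S\lambda(S)\widehat\psi(S),\qquad \tau(\psi)=\sum_{v(S)>t}|\widehat\psi(S)|.$$
The basic admissible function is the indicator $1_Q$ that a given $t$-set $Q$ is a clique. Its expansion gives
\begin{equation}\label{eq_clique}
1_Q=2^{-m}\sum_{V^+(S)\subseteq Q}(-1)^{|S|}\chi_S,\qquad\text{so}\qquad\Lambda(1_Q)=\tau(1_Q)=0.
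\end{equation}
Our key result, a dual form of \cite[Theorem 2.1]{FH26}, says that $\tau$ controls $\Lambda$ on all admissible functions.

\begin{theorem}\label{thm_key}
For every $n\ge t$, every admissible function $\psi$ on the graphs on $[n]$ satisfies $|\Lambda(\psi)|\le\frac12\tau(\psi)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $h$ be the indicator of $\cG$, and let $\mu=|\cG|/2^{\binom n2}$. Then $\widehat h(\emptyset)=\mu$ and $\sum_S\widehat h(S)^2=\mu$. For a uniformly random graph $G$, put
\begin{equation}\label{eq_psi}
\psi(H)=\E_G\big[h(G)\,h(G\triangle\overline H)\big]=\sum_S(-1)^{|S|}\,\widehat h(S)^2\chi_S(H).
\end{equation}
The intersection of $G$ and $G\triangle\overline H$ is contained in $H$, so $\psi$ is admissible. Moreover
$$\Lambda(\psi)=2^m\mu^2-\sum_{v(S)\le t}\widehat h(S)^2=2^m\mu^2-\mu+\tau(\psi).$$
Theorem \ref{thm_key} gives $2^m\mu^2\le\mu-\frac12\tau(\psi)$, and hence $\mu\le2^{-m}$.

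Suppose that $\mu=2^{-m}$. Then $\tau(\psi)=0$, so $\widehat h(S)=0$ whenever $v(S)>t$. Let $M$ be a minimal member of $\cG$. The sum $\sum_{G\subseteq M}(-1)^{|G|}h(G)$ equals $\pm1$, while $\sum_{G\subseteq M}(-1)^{|G|}\chi_S(G)=0$ unless $M\subseteq S$. Hence $\widehat h(S)\neq0$ for some $S\supseteq M$, and so $v(M)\le t$. Since $M$ contains a $K_t$, it is a $K_t$. Every member of $\cG$ therefore contains $M$, and by counting, $\cG$ consists of all graphs containing $M$. Conversely, this family is $K_t$-intersecting and has $\mu=2^{-m}$.
\end{proof}

\section{Proving the inequality for $n=t^{10}$}\label{sec_small}

In this section all graphs have vertex set $[N]$, and
$$N=t^{10},\qquad s=\lfloor\sqrt t\rfloor,\qquad \eps=2^{-t/3}.$$

\begin{theorem}\label{thm_small}
Every admissible function $\psi$ on the graphs on $[N]$ satisfies $|\Lambda(\psi)|\le 2^{-t/4}\tau(\psi)$.
\end{theorem}

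The idea is as follows. A random graph on $[N]$ is almost surely $K_t$-free, and on that event $\psi$ vanishes. We show that this event is nearly uncorrelated with $\psi$, even after the edges inside a set of at most $t$ vertices are revealed. Apart from multiples of the functions $1_Q$, the part of $\psi$ with $v(S)\le t$ is then at most a tiny multiple of itself plus a tiny multiple of $\tau(\psi)$.

Let $H$ be a uniformly random graph on $[N]$. For $W\subseteq[N]$, write $\E_W$ for conditional expectation given the induced subgraph $H[W]$. Inequalities involving $\E_W$ are meant for every value of $H[W]$, and $\|\cdot\|$ is the maximum norm. We group the Fourier expansion of $\psi$ by vertex sets:
$$\psi_V=\sum_{V^+(S)=V}\widehat\psi(S)\chi_S.$$
Then, the second identity following from the first by inclusion--exclusion,
\begin{equation}\label{eq_parts}
\E_W\psi=\sum_{V\subseteq W}\psi_V,\qquad \psi_V=\sum_{W\subseteq V}(-1)^{|V\setminus W|}\,\E_W\psi.
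\end{equation}
The letter $Q$ always denotes a $t$-subset of $[N]$. For a family $\cQ$ of such sets, $A_\cQ=\prod_{Q\in\cQ}(1-1_Q)$ is the indicator that none of them is a clique.

We need only one fact about cliques in $H$: if $|W|\le t+s$, then
\begin{equation}\label{eq_count}
\sum_{Q\not\subseteq W}\eps^{-|Q\setminus W|}\,\E_W1_Q\le\sum_{a\ge1}2^{at/3}\,N^{s+2a}\,2^{-a(t-1)/2}\le\frac12 .
\end{equation}
Indeed, a set $Q$ with $|Q\setminus W|=a$ is determined by $Q\setminus W$ and $W\setminus Q$. The latter has $|W|-t+a\le s+a$ elements, so there are at most $N^{s+2a}$ such sets. Each contains at least $a(t-1)/2$ pairs that do not lie inside $W$. The last inequality holds because $N^{s+2}=2^{o(t)}$.

The next lemma is the heart of the proof. As in the usual proof of the Lov\'asz Local Lemma, we remove the forbidden events one at a time, and allow an arbitrary family of them so that induction applies.

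\begin{lemma}\label{lem_avoid}
Let $V,W\subseteq[N]$, and let $j$ be an integer with $j\le|V\setminus W|$ and $|W|+j\le t+s$. Then for every function $\psi$ and every family $\cQ$,
$$\big|\E_W[\psi_VA_\cQ]\big|\le\eps^j\|\psi_V\|.$$
\end{lemma}

\begin{proof}
We use induction on $j$, for all $W$ and $\cQ$ at once. The claim is trivial for $j\le0$. For $j\ge1$, choose a vertex $x\in V\setminus W$. Let $Q_1,\dots,Q_\ell$ be the members of $\cQ$ that contain $x$, let $\cQ_0$ consist of the other members, and put $\cQ_i=\cQ_0\cup\{Q_1,\dots,Q_i\}$. Then
$$A_\cQ=A_{\cQ_0}-\sum_{i=1}^\ell1_{Q_i}A_{\cQ_{i-1}}.$$
Neither $H[W]$ nor $A_{\cQ_0}$ depends on the pairs containing $x$, and $\psi_V$ averages to zero over these pairs. Hence $\E_W[\psi_VA_{\cQ_0}]=0$.

For the remaining terms we condition further on $H[W\cup Q_i]$, which determines $1_{Q_i}$. The induction hypothesis applies to $W\cup Q_i$ and $j-|Q_i\setminus W|<j$, so
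$$\big|\E_W[\psi_VA_\cQ]\big|\le\sum_{i=1}^\ell\E_W\Big[1_{Q_i}\big|\E_{W\cup Q_i}[\psi_VA_{\cQ_{i-1}}]\big|\Big]
\le\|\psi_V\|\sum_{i=1}^\ell\eps^{j-|Q_i\setminus W|}\,\E_W1_{Q_i}.$$
By \eqref{eq_count}, this is at most $\eps^j\|\psi_V\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Subtract from $\psi$ its orthogonal projection onto the span of the functions $1_Q$. The result is admissible, and by \eqref{eq_clique} it has the same $\Lambda$ and $\tau$. So we may assume that $\E[\psi1_Q]=0$ for all $Q$, that is,
\begin{equation}\label{eq_normal}
\E_Q\psi=0\quad\text{when $Q$ is a clique of $H$.}
\end{equation}

Let $|W|\le t$. By \eqref{eq_parts}, the terms $\psi_V$ with $V\subseteq W$ contribute $\E_W[\psi]\,\E_W[A_\cQ]$ to $\E_W[\psi A_\cQ]$. To every other term apply Lemma \ref{lem_avoid} with $j=\min(|V\setminus W|,s)$. This gives, for every $\cQ$,
\begin{equation}\label{eq_cov}
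\big|\E_W[\psi A_\cQ]-\E_W[\psi]\,\E_W[A_\cQ]\big|\le e_W:=\sum_{V\not\subseteq W}\big(\eps^{|V\setminus W|}+\eps^s\big)\|\psi_V\|.
\end{equation}
We draw two consequences:
\begin{equation}\label{eq_two}
\|\E_W\psi\|\le2e_W,\qquad 2^m|\widehat\psi(\emptyset)|\le\sum_Qe_Q.
\end{equation}
For the first, let $\cQ$ be the family of all $t$-sets, so that $\psi A_\cQ=0$. If $H[W]$ is not a $K_t$, then $\E_WA_\cQ\ge\frac12$ by \eqref{eq_count} and the union bound, and we use \eqref{eq_cov}. If $H[W]$ is a $K_t$, we use \eqref{eq_normal}. For the second, order the $t$-sets and let $\cQ(Q)$ be the family of those preceding $Q$. Since $\psi$ is admissible, splitting according to the first clique gives $\psi=\sum_Q1_Q\,\psi A_{\cQ(Q)}$. Each $Q$ is a clique with probability $2^{-m}$, and in that case $|\E_Q[\psi A_{\cQ(Q)}]|\le e_Q$ by \eqref{eq_normal} and \eqref{eq_cov}. As $\widehat\psi(\emptyset)=\E\psi$, the bound follows.

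Now put
$$X=\sum_{|W|\le t}N^{t-|W|}e_W,\qquad Y=\sum_{|V|\le t}N^{t-|V|}\|\psi_V\|.$$
By \eqref{eq_parts} and \eqref{eq_two} we have $\|\psi_V\|\le2\sum_{W\subseteq V}e_W$ for $|V|\le t$. Since $\sum_{V\supseteq W}N^{-|V\setminus W|}\le(1+1/N)^N\le3$, it follows that $Y\le6X$. Also $\chi_S(K_N)=(-1)^{|S|}$, so by \eqref{eq_two},
\begin{equation}\label{eq_Lambda}
|\Lambda(\psi)|=\Big|2^m\widehat\psi(\emptyset)-\sum_{|V|\le t}\psi_V(K_N)\Big|\le X+Y\le7X.
\end{equation}

It remains to bound $X$. Substitute the definition of $e_W$, and drop the restriction $|W|\le t$. By the binomial theorem, the coefficient of $\|\psi_V\|$ in $X$ is at most
\begin{align*}
\sum_{W\not\supseteq V}N^{t-|W|}\big(\eps^{|V\setminus W|}+\eps^s\big)
&\le N^{t-|V|}\big((1+N\eps)^{|V|}-1\big)\big(1+\tfrac1N\big)^{N-|V|}+3N^t\eps^s\\
&\le 6N^2\eps\,N^{t-|V|}+\eps.
\end{align*}
Here we used $N^2\eps=o(1)$ and $N^t=2^{o(st)}$. Since $\sum_{|V|>t}\|\psi_V\|\le\tau(\psi)$, we obtain
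$$X\le7N^2\eps\big(Y+\tau(\psi)\big)\le42N^2\eps X+7N^2\eps\,\tau(\psi).$$
For large $t$ this forces $X\le14N^2\eps\,\tau(\psi)$. By \eqref{eq_Lambda}, $|\Lambda(\psi)|\le98N^2\eps\,\tau(\psi)\le2^{-t/4}\tau(\psi)$.
\end{proof}

\section{Extending the inequality to every $n\ge t$}\label{sec_large}

We keep $N=t^{10}$. For a map $\phi:[n]\to[N]$ and a graph $S$ on $[n]$, let $\phi(S)$ be the simple graph on $[N]$ whose edges are the pairs $\phi(x)\phi(y)$ with $xy\in S$ and $\phi(x)\ne\phi(y)$. For $k\le N$, let $\lambda_k(S)$ be the mean of $\lambda(\phi(S))$ over a uniformly random map $\phi:[n]\to[k]$. We show that Theorem \ref{thm_small} applies with $\lambda_k$ in place of $\lambda$, and that $\lambda_k$ is nearly a polynomial in $1/k$ with constant term $\lambda$.

\begin{lemma}\label{lem_quotient}
If $\psi$ is an admissible function on the graphs on $[n]$ and $1\le k\le N$, then
$$\Big|\sum_S\lambda_k(S)\widehat\psi(S)\Big|\le2^{-t/4}\tau(\psi).$$
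\end{lemma}

\begin{proof}
Fix $\phi$ and put $\psi'=\sum_S\widehat\psi(S)\chi_{\phi(S)}$. We claim that $\psi'$ is admissible. Let $H$ be a $K_t$-free graph on $[N]$. Its blow-up $H^*=\{xy:\phi(x)\phi(y)\in H\}$ is also $K_t$-free. The function $S\mapsto\chi_{\phi(S)}(H)$ depends only on $S\cap H^*$, so it equals $\sum_{J\subseteq H^*}a_J(-1)^{|S\cap J|}$ for some numbers $a_J$. Hence $\psi'(H)=\sum_{J\subseteq H^*}a_J\psi(J)=0$, as claimed.

Now $\Lambda(\psi')=\sum_S\lambda(\phi(S))\widehat\psi(S)$, and $\tau(\psi')\le\tau(\psi)$ because $v(\phi(S))\le v(S)$. Apply Theorem \ref{thm_small} to $\psi'$ and average over $\phi$.
\end{proof}

\begin{lemma}\label{lem_poly}
For every graph $S$ on $[n]$ there is a polynomial $p_S$ of degree at most $t^2$ such that $p_S(0)=\lambda(S)$ and, for all integers $t^5\le k\le N$,
$$|\lambda_k(S)-p_S(1/k)|\le4t^{-3}\cdot1_{\{v(S)>t\}}.$$
\end{lemma}

\begin{proof}
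Suppose first that $v(S)\le t$. The value $\lambda(\phi(S))$ depends only on the partition of $V^+(S)$ into the fibres of $\phi$. A given partition with $b$ parts occurs with probability $k(k-1)\cdots(k-b+1)/k^{v(S)}$. This is a polynomial in $1/k$ of degree at most $t$, with constant term $1$ if all parts are singletons and $0$ otherwise. So $\lambda_k(S)$ is itself a polynomial in $1/k$ of the required kind.

Suppose next that $v(S)>t$, so that $\lambda(S)=0$. The graph $\phi(S)$ is empty exactly when $\phi$ is constant on each component of $S$. This has probability $k^{-r}$, where $r\ge1$ is the number of edges in a spanning forest of $S$. Choose $t+1$ vertices of $V^+(S)$ and a neighbour of each. If $\phi$ is injective on these at most $2t+2$ vertices, then $v(\phi(S))>t$. Therefore
$$|\lambda_k(S)-2^mk^{-r}|\le\mathbb P\big[v(\phi(S))\le t\big]\le\binom{2t+2}{2}\frac1k\le3t^{-3}.$$
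If $r\le t^2$, take $p_S(z)=2^mz^r$. Otherwise $2^mk^{-r}\le t^{-3}$, and we take $p_S=0$.
\end{proof}

Markov's inequality (see \cite{Che66}) states that a real polynomial $p$ of degree at most $d$ satisfies
$$\max_{[0,a]}|p'|\le\frac{2d^2}{a}\max_{[0,a]}|p|\qquad\text{for every }a>0.$$

\begin{proof}[Proof of Theorem \ref{thm_key}]
Let $p=\sum_S\widehat\psi(S)p_S$. This polynomial has degree at most $t^2$, and $p(0)=\Lambda(\psi)$. By Lemmas \ref{lem_quotient} and \ref{lem_poly},
$$|p(1/k)|\le\big(2^{-t/4}+4t^{-3}\big)\tau(\psi)\le\tfrac14\tau(\psi)\qquad\text{for all integers }t^5\le k\le t^{10}.$$
Let $M$ be the maximum of $|p|$ on $[0,t^{-5}]$. Every point of this interval is within $t^{-10}$ of one of the points $1/k$ above, and Markov's inequality gives $|p'|\le2t^9M$ on the interval. Hence $M\le\frac14\tau(\psi)+\frac2tM$, and so $|\Lambda(\psi)|\le M\le\frac12\tau(\psi)$.
\end{proof}

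\section{Concluding remarks}\label{sec_concluding}

The proof needs $t$ to be large, above all in Section \ref{sec_small}, where a random graph on $t^{10}$ vertices must be very unlikely to contain $K_t$. It therefore leaves Conjecture \ref{conj} open for $6\le t<t_0$. For general $t$, the entropy method bounds the density of a $K_t$-intersecting family by $2^{-(t-1)}$ \cite{CGFS86,S25}. One gets much closer to the conjecture by evaluating \eqref{eq_psi} on random graphs that are $K_t$-free for algebraic reasons. The graphs below are similar to constructions used in Ramsey theory \cite{B26,CPR00}.

\begin{proposition}
For all $n\ge t\ge3$, a $K_t$-intersecting family of graphs on $[n]$ has at most $2^{\binom n2-\binom{t-1}2}$ members.
\end{proposition}

\begin{proof}
Let $h$, $\mu$ and $\psi$ be as in \eqref{eq_psi}, with $\mu>0$, and let $1\le d\le t-2$. Choose independent uniform vectors $x_i,y_i\in\mathbb F_2^d$ for $i\in[n]$, and form a graph $H$ by joining $i<j$ when $y_j\cdot(x_i+x_j)=1$. In a clique of $H$, the functional $y_j$ separates $x_j$ from the vectors $x_i$ of all earlier vertices. The vectors $x_i$ of a clique are thus affinely independent, so $H$ is $K_t$-free.

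Averaging over the $y_j$ shows that $\E\chi_S(H)$ is the probability that
$$\sum_{i<j,\ ij\in S}(x_i+x_j)=0\qquad\text{for all }j.$$
This probability is $2^{-d\rho(S)}$, where $\rho(S)$ is the rank of the same system in scalar unknowns. Note that $\rho(S)\ge1$ for $S\ne\emptyset$. As $\psi(H)=0$, the polynomial $\Phi(z)=\sum_S(-1)^{|S|}\widehat h(S)^2z^{\rho(S)}$ vanishes at $2^{-1},\dots,2^{-(t-2)}$. Also $\Phi(0)=\mu^2$, and $|\Phi|\le\mu$ on the unit circle. Jensen's formula gives $\mu^2\le\mu\prod_{d=1}^{t-2}2^{-d}=\mu\,2^{-\binom{t-1}2}$.
\end{proof}

It would be interesting to know whether a variant of this argument can recover the missing factor $2^{t-1}$, and so prove Conjecture \ref{conj} for every $t$.

\medskip
\noindent{\bf Declaration of AI use.} This paper was written by an AI model. No step relies on a computer calculation.

\end{document}
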